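# Quadratic functions and the Brauer group of the universal moduli of $G$-bundles on curves

Claude

*Autonomous unpublished manuscript*

**Introduction**

Let $G$ be a connected complex reductive group, and let $\mathcal M_G$ be the stack of $G$-bundles of a given topological type on a varying smooth $n$-pointed curve of genus $g$. Its Picard group is known for every $G$ [F-V1], [F-V2]. When the curve is fixed, the Brauer group has been computed in [B-B-G-N] for vector bundles and in [B-Hl] for semisimple groups. When the curve varies it was known, to my knowledge, only for $G={\bf GL}_r$. Ebert and Randal-Williams treated the topological problem for $r=1$ and $g\ge 6$ [E-R]. Fringuelli and Pirisi proved that ${\rm Br}(\mathcal M_{{\bf GL}_r})=0$ for $g\ge4$, and deduced the Brauer group of the moduli space [F-P].

We solve the problem for every $G$ and every topological type. For all $g\ge2$ and $n\ge0$ we prove (theorem 5.1) that
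$${\rm Br}(\mathcal M_G)\simeq{\rm Br}(\mathcal M_{g,n})\oplus Q(G)\oplus{\rm Hom}(\pi_1(G)_{\rm tors},{\bf Q}/{\bf Z})^n ,$$
where $Q(G)$ is an explicit finite quotient of the group of quadratic functions on $\pi_1(G)$. This group is often non-zero: for ${\bf SL}_r/\mu_s$ with $s$ odd, it is ${\bf Z}/s\oplus{\bf Z}/\gcd(s,r/s)$. We then determine the Brauer group of the stack rigidified along the centre of $G$ for $g\ge3$ (theorem 5.3), and that of the smooth locus of the moduli space for $g\ge4$ (corollary 5.4).

As in [E-R], we work with the homotopy type of the stack. The case of a torus rests on a theorem of Morita [Mo], and the general case follows by descent. Descent along the coskeleton of a torsor under a group stack, and restriction to bundles induced from a torus, were used for line bundles and a fixed curve in [La] and [B-L-S].

**Notation**

Stacks are algebraic and locally of finite type over $\bf C$, and ${\rm Br}(\mathcal X)$ is the torsion subgroup of $H^2_{\text{ét}}(\mathcal X,{\bf G}_m)$. Unless the coefficients are indicated, homology is integral and **cohomology has coefficients in ${\bf Q}/{\bf Z}$**. For an abelian group $A$, we put $A^\vee={\rm Hom}(A,{\bf Q}/{\bf Z})$ and denote by $A_{\rm div}$ the largest divisible subgroup of $A$.

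We fix $g\ge2$ and $n\ge0$, and write $\mathcal M=\mathcal M_{g,n}$. Let $\Sigma$ be a closed oriented surface of genus $g$ with $n$ marked points, $\Gamma=\pi_1(\mathcal M)$ its mapping class group, and $H=H_1(\Sigma)$. Over any stack mapping to $\mathcal M$, the universal curve is denoted by $p:\mathcal C\to\,\cdot\,$, its sections by $s_j$, and its relative canonical class by $\omega$.

Let $T$ be a maximal torus of $G$ and $Z$ the centre of $G$. The cocharacter lattices of $T$ and $T/Z$ are $\Lambda$ and $\Lambda_{\rm ad}$. The group $\pi=\pi_1(G)$ is the quotient of $\Lambda$ by the coroots, and $\tau$ is its torsion subgroup. We fix $\delta\in\pi$ and a lift $d\in\Lambda$. The smooth connected stacks $\mathcal M_G$ and $\mathcal M_T$ over $\mathcal M$ parametrize $G$-bundles of type $\delta$ and $T$-bundles of degree $d$.

## 1. Generalities

**1.1.** A stack $\mathcal X$ has a homotopy type, namely the realization of the coskeleton of a smooth atlas [No]. It computes étale cohomology with finite coefficients. The stacks below have finitely generated homology groups, so the Kummer sequence gives
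$${\rm Br}(\mathcal X)=H^2(\mathcal X)\big/\big({\rm Pic}(\mathcal X)\otimes{\bf Q}/{\bf Z}\big),\qquad H^2(\mathcal X)=H_2(\mathcal X)^\vee .\tag{1.1.1}$$
The subgroup $H^2(\mathcal X)_{\rm div}$ is the image of $H^2(\mathcal X,{\bf Q})$.

For a simply connected space $Y$, the components of ${\rm Map}(\Sigma,Y)$ are indexed by $\pi_2(Y)$. We denote by $\mathcal S(Y)$ the homotopy quotient of one of them by the oriented diffeomorphisms of $\Sigma$ which fix the marked points. The component will always be the one determined by $d$. The next lemma is the universal form of a result of Atiyah and Bott [A-B]; see [E-R] for $G={\bf G}_m$.

**Lemma 1.2.—** *The homotopy type of $\mathcal M_G$ is $\mathcal S(BG)$, functorially in $G$.*

*Proof*: fix a $C^\infty$ bundle $E$ of type $\delta$ on $\Sigma$. Let $\mathcal G$ be the group of automorphisms of $E$ covering a diffeomorphism as above. Then $B\mathcal G\simeq\mathcal S(BG)$, by [A-B], proposition 2.4.

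Let $\mathcal A$ be the space of pairs made of a complex structure on $\Sigma$ and a holomorphic structure on $E$. It is an affine bundle over a contractible space, hence contractible. Given a smooth atlas $U\to\mathcal M_G$, the $C^\infty$ identifications of its members with $(\Sigma,E)$ form a principal $\mathcal G$-bundle $U'\to U$. The map $U'\to\mathcal A$ has local sections, because versal families are complete. The realization of its coskeleton is therefore contractible, and it is a principal $\mathcal G$-bundle over the homotopy type of $\mathcal M_G$. ∎

**1.3.** We use the following facts about $\Gamma$.

(a) It maps onto ${\rm Sp}(H)$ [F-M]. It follows that the coinvariants $H_\Gamma$ vanish, and that the intersection form identifies $(H\otimes H)_\Gamma$ with $\bf Z$.

(b) If $g\ge3$, then $H_1(\Gamma)=0$ [F-M].

(c) The group $H_1(\Gamma,H)$ is ${\bf Z}/(2g-2)$ for $n=0$, and $\bf Z$ for $n=1$ [Mo].

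**Lemma 1.4.—** *The group $H_1(\Gamma,H)$ is isomorphic to a quotient of $R={\bf Z}^{n+1}/{\bf Z}(2-2g,1,\dots,1)$.*

*Proof*: for $n\le1$ this is (c). For $n\ge1$ we have $R\simeq{\bf Z}^n$, so it is enough to see that a new marked point adds at most one generator.

Let $\Gamma'$ be the group with one more point, and $\Sigma^\circ$ the complement of the first $n$ points. The Birman exact sequence gives
$$(H_1(\Sigma^\circ)\otimes H)_\Gamma\to H_1(\Gamma',H)\to H_1(\Gamma,H)\to0 .$$
The module $H_1(\Sigma^\circ)$ is an extension of $H$ by a trivial module. By (a), the left term is $\bf Z$. ∎

**Lemma 1.5.—** *Let $\mathcal Y$ be a smooth connected stack over $\mathcal M$ such that $\pi_1(\mathcal Y)\to\Gamma$ is onto, and let $a_0,\dots,a_n\in{\bf Q}/{\bf Z}$. If the class $a_0\omega+\sum_j a_j[s_j]\in H^2(\mathcal C)$ comes from $H^2(\mathcal Y)$, then $a_0=\dots=a_n=0$.*

*Proof*: let $\mathcal T\to\mathcal C$ be the total space of the vertical tangent bundle. Remove from it the zero section and the inverse images of the $s_j$, and call $\mathcal U$ what is left. The fibre $U$ of $\mathcal U\to\mathcal Y$ is the space of non-zero tangent vectors to $\Sigma^\circ$.

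We first check that $H_1(U)_\Gamma=0$. As in [Jo], an oriented simple closed curve $a$ has a tangent lift $\tilde a\in H_1(U)$. The group $H_1(U)$ is generated by the lifts of the non-separating curves and by the class $z$ of a circle in a tangent plane.

If $b$ meets $a$ transversally in one point, the Dehn twist along $a$ sends $\tilde b$ to $\tilde b\pm\tilde a$. So $\tilde a$ vanishes in the coinvariants. Since $g\ge2$, there are three non-separating curves which bound a pair of pants in $\Sigma^\circ$. By the Poincaré–Hopf theorem their lifts have sum $\pm z$, so $z$ vanishes too.

The Serre spectral sequence now shows that $H^1(\mathcal Y)\to H^1(\mathcal U)$ is bijective and that $H^2(\mathcal Y)\to H^2(\mathcal U)$ is injective. Consider the Gysin sequence
$$H^1(\mathcal T)\to H^1(\mathcal U)\to({\bf Q}/{\bf Z})^{n+1}\to H^2(\mathcal T)\to H^2(\mathcal U),$$
whose third arrow is given by the classes $-\omega,[s_1],\dots,[s_n]$. This arrow is injective, because the first one is onto. Its image dies on $\mathcal U$, and therefore meets $H^2(\mathcal Y)$ trivially. ∎

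## 2. Quadratic functions

**Definition 2.1.—** *A map $f$ from an abelian group $A$ to ${\bf Q}/{\bf Z}$ is a quadratic function if*
$$b_f(x,y)=f(x+y)-f(x)-f(y)$$
*is bilinear. These maps form a group ${\rm Quad}(A)$.*

We do not require $f(-x)=f(x)$. In particular, ${\rm Quad}(A)$ contains $A^\vee$.

**2.2.** Let $(e_i)$ be a basis of the lattice $\Lambda$. A quadratic function on $\Lambda$ has the form
$$f\Big(\sum x_ie_i\Big)=\sum_i x_if(e_i)+\sum_i\binom{x_i}{2}b_f(e_i,e_i)+\sum_{i<j}x_ix_j\,b_f(e_i,e_j),$$
and the coefficients are arbitrary. Thus every symmetric bilinear form is some $b_f$. Moreover $f$ is the reduction modulo $\bf Z$ of a rational polynomial $f_1+f_2$, with $f_k$ homogeneous of degree $k$.

Among such polynomials, the integer-valued ones are spanned over $\bf Z$ by the $\frac12(\chi^2+\chi)$, for $\chi\in{\rm Hom}(\Lambda,{\bf Z})$. Indeed, this span contains all the $\chi$ and all the products $\chi\chi'$.

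**2.3.** Let $\mathfrak g_1,\dots,\mathfrak g_m$ be the simple ideals of the Lie algebra of $G$. Let $q_i$ be the quadratic form on $\Lambda\otimes{\bf Q}$ which is proportional to the Killing form of $\mathfrak g_i$ and takes the value $1$ on the short coroots of $\mathfrak g_i$.

For each root $\alpha$, the number $q_i(\alpha^\vee)$ is an integer, and invariance under the Weyl group gives
$$b_{q_i}(\lambda,\alpha^\vee)=\langle\alpha,\lambda\rangle\,q_i(\alpha^\vee).$$
Hence $q_i$ induces an element $\bar q_i$ of ${\rm Quad}(\pi)$.

**Definition 2.4.—** *We put*
$$F(G)={\rm Quad}(\pi)+\sum_i{\bf Q}\,q_i\ \subset\ {\rm Quad}(\Lambda),\qquad Q(G)=\frac{{\rm Quad}(\pi)}{{\rm Quad}(\pi/\tau)+\sum_i{\bf Z}\,\bar q_i}\ .$$

The analogue of $F(G)$ for homogeneous quadratic forms describes $H^4(BG)$; see [G-L].

**Lemma 2.5.—** *The group $Q(G)$ is finite and equal to $F(G)/F(G)_{\rm div}$. The subgroup $F(G)_{\rm div}$ is ${\rm Quad}(\pi/\tau)+\sum{\bf Q}\,q_i$.*

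*Proof*: a splitting $\pi=\tau\oplus\pi'$ gives
$${\rm Quad}(\pi)={\rm Quad}(\tau)\oplus(\tau\otimes\pi')^\vee\oplus{\rm Quad}(\pi'),$$
so $Q(G)$ is finite.

The group $D={\rm Quad}(\pi/\tau)+\sum{\bf Q}q_i$ is divisible by 2.2. Evaluating on short coroots, we see that $\sum t_iq_i$ factors through $\pi$ only when all the $t_i$ are integers. Therefore $F(G)/D=Q(G)$. As this quotient is finite, $D=F(G)_{\rm div}$. ∎

## 3. The case of a torus

**3.1.** In this section $T$ is any torus. Let $\xi\in H^2(\mathcal C,\Lambda)$ be the Chern class of the universal bundle over $\mathcal M_T$. For a rational polynomial $f=f_1+f_2$, put
$$\kappa(f)=p_!\big(f_2(\xi)-f_1(\xi)\,\omega\big)\in H^2(\mathcal M_T,{\bf Q}).$$
Let $\chi$ be a character of $T$ and $L_\chi$ the associated line bundle on $\mathcal C$. By the Grothendieck–Riemann–Roch theorem,
$$\kappa\big(\tfrac12(\chi^2+\chi)\big)=c_1(\det Rp_*L_\chi)-c_1(\det Rp_*\mathcal O).$$
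This class takes integral values on $H_2(\mathcal M_T)$. By 2.2, we obtain a homomorphism
$$\kappa:{\rm Quad}(\Lambda)\to H^2(\mathcal M_T).$$
For $\chi\in\Lambda^\vee$, we also put $\sigma_j(\chi)=\chi(s_j^*\xi)\in H^2(\mathcal M_T)$. Both constructions are functorial in $T$.

**3.2.** Fix a pointed curve $C$ and a $T$-bundle $L$ of degree $d$ on it. Using $L$ and a normalized Poincaré bundle, we identify the fibre $\mathcal F$ of $\mathcal M_T\to\mathcal M$ with $J\times BT$, where $J={\rm Jac}(C)\otimes\Lambda$. Then
$$H^2(\mathcal F)=H^2(J)\oplus\Lambda^\vee,$$
and $H^2(J)$ is the group of alternating forms on $\pi_1(\mathcal F)=H\otimes\Lambda$.

On $C\times\mathcal F$ we have $\xi=d\,[{\rm pt}]+\eta+\zeta$. Here $\eta$ is the Poincaré class, of Künneth type $(1,1)$ on $C\times J$, and $\zeta$ is the universal class of $BT$. Expanding $\kappa(f)$, we find that the two components of $\kappa(f)+\sum\sigma_j(\chi_j)$ on $\mathcal F$ are
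$$(u\otimes\lambda,\ v\otimes\mu)\longmapsto\pm(u\cdot v)\,b_f(\lambda,\mu),\tag{3.2.1}$$
with a sign depending only on conventions, and
$$w_{f,\chi}(\lambda)=b_f(d,\lambda)+(1-g)\big(f(\lambda)-f(-\lambda)\big)+\sum_j\chi_j(\lambda).\tag{3.2.2}$$

**Proposition 3.3.—** *One has $H^1(\mathcal M_T)=H^1(\mathcal M)$, and the map*
$$H^2(\mathcal M)\oplus{\rm Quad}(\Lambda)\oplus(\Lambda^\vee)^n\to H^2(\mathcal M_T),\qquad(\beta,f,\chi)\mapsto\beta+\kappa(f)+\sum_j\sigma_j(\chi_j),$$
*is bijective.*

*Proof*: we use the Serre spectral sequence of $\mathcal M_T\to\mathcal M$. By 1.3 (a), $H^1(\mathcal F)^\Gamma=0$. This proves the first assertion, and shows that $H^2(\mathcal M)\to H^2(\mathcal M_T)$ is injective.

*Injectivity.* Suppose that $(\beta,f,\chi)$ maps to zero. By (3.2.1) we have $b_f=0$, so $f$ is linear.

Take $\lambda\in\Lambda$. Let $\mathcal Y$ be the stack of $T$-bundles of degree $d-\lambda$, and $\mathcal C$ the universal curve over it. Twisting a bundle by $\lambda$ at a point of the curve defines a morphism $h:\mathcal C\to\mathcal M_T$. Modulo classes coming from $\mathcal Y$, we have
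$$h^*\kappa(f)\equiv-f(\lambda)\,\omega,\qquad h^*\sigma_j(\chi_j)\equiv\chi_j(\lambda)\,[s_j].$$
Lemma 1.5 gives $f(\lambda)=\chi_j(\lambda)=0$. Thus $f$ and the $\chi_j$ vanish, and then so does $\beta$.

*Surjectivity.* Let $a\in H^2(\mathcal M_T)$. For a linear $f$ we have $w_{f,0}=(2-2g)f$, and $\Lambda^\vee$ is divisible. After subtracting some $\kappa(f)$, we may therefore assume that $a|_{\mathcal F}$ lies in $H^2(J)$.

This alternating form is $\Gamma$-invariant. By 1.3 (a) it is $(u\cdot v)\,b(\lambda,\mu)$ for a bilinear form $b$, and $b$ is symmetric. By 2.2 we can choose $f$ with $\pm b_f=b$, and then add a linear function to $f$ so that $w_{f,0}=0$. Subtracting $\kappa(f)$, we may assume that $a|_{\mathcal F}=0$.

Let $N'$ be the group of classes which vanish on $\mathcal F$, taken modulo $H^2(\mathcal M)$. The spectral sequence embeds $N'$ in
$$H^1(\Gamma,H^1(\mathcal F))=(H_1(\Gamma,H)\otimes\Lambda)^\vee .$$
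By lemma 1.4, it is thus isomorphic to a subgroup of $N=(R\otimes\Lambda)^\vee$. On the other hand,
$$N=\Big\{(f,\chi_1,\dots,\chi_n)\in(\Lambda^\vee)^{n+1}\ :\ (2-2g)f+\sum\chi_j=0\Big\},$$
and our map sends $N$ injectively into $N'$. The composite $N\to N'\to N$ is injective. It is bijective, because $N$ is a torsion group whose $k$-torsion is finite for every $k$. Hence $N\to N'$ is onto, and $a$ lies in the image of our map. ∎

## 4. Descent of classes of degree two

Extension of the structure group defines a morphism $\mathcal M_T\to\mathcal M_G$. We describe $H^2(\mathcal M_T)$ by proposition 3.3.

**Theorem 4.1.—** *One has $H^1(\mathcal M_G)=H^1(\mathcal M)$. The restriction $H^2(\mathcal M_G)\to H^2(\mathcal M_T)$ is injective, and its image is*
$$H^2(\mathcal M)\oplus F(G)\oplus(\pi^\vee)^n .$$

Let $K$ be the Eilenberg–MacLane space $K(\pi,2)$. The first Postnikov section $BG\to K$ gives maps
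$$\mathcal S(BT)\to\mathcal S(BG)\to\mathcal S(K).$$
We first descend along the composite, and then compare $\mathcal S(BG)$ with $\mathcal S(K)$.

**Lemma 4.2.—** *One has $H^1(\mathcal S(K))=H^1(\mathcal M)$. Restriction identifies $H^2(\mathcal S(K))$ with the subgroup $H^2(\mathcal M)\oplus{\rm Quad}(\pi)\oplus(\pi^\vee)^n$ of $H^2(\mathcal M_T)$.*

*Proof*: let $T^{\rm sc}$ be the torus whose cocharacter lattice is the coroot lattice. The map $BT\to K$ is a torsor under $BT^{\rm sc}$. Hence $\mathcal S(BT)\to\mathcal S(K)$ is a torsor, over $\mathcal M$, under the group stack of $T^{\rm sc}$-bundles of degree $0$.

The $k$-th term of its coskeleton is $\mathcal S(BT_k)$, in degree $(d,\dots,d)$, where $T_k$ is the torus with cocharacter lattice
$$\Lambda_k=\Lambda\times_\pi\dots\times_\pi\Lambda\qquad(k+1\text{ factors}).$$
Since $\mathcal S(K)$ is connected, there is a descent spectral sequence
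$$E_1^{k,l}=H^l(\mathcal S(BT_k))\ \Longrightarrow\ H^{k+l}(\mathcal S(K)).$$

By proposition 3.3, the rows $l=0$ and $l=1$ come from the constant cosimplicial groups $H^l(\mathcal M)$. So $E_2^{k,l}=0$ for $k>0$ and $l\le1$. This gives the assertion on $H^1$. It also shows that $H^2(\mathcal S(K))$ is the equalizer of
$$H^2(\mathcal S(BT))\rightrightarrows H^2(\mathcal S(BT_1)).$$
Apply proposition 3.3 to both tori. A triple $(\beta,f,\chi)$ is in the equalizer exactly when $f$ and the $\chi_j$ have the same pull-back under the two projections $\Lambda\times_\pi\Lambda\to\Lambda$. This means that they factor through $\pi$. ∎

**4.3.** *Proof of theorem 4.1*: the homotopy fibre of $BG\to K$ is $BG^{\rm sc}$, where $G^{\rm sc}$ is the universal cover of the derived group. It is $3$-connected. Moreover $H^4(BG^{\rm sc},{\bf Z})$ is the group of integral quadratic forms on the coroot lattice which are invariant under the Weyl group. Therefore the $q_i$, seen in $H^4(BG,{\bf Q})$, restrict to a basis of ${\rm Hom}(\pi_4(BG),{\bf Z})$.

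The homotopy fibre $\Phi$ of $\mathcal S(BG)\to\mathcal S(K)$ is the space of sections of a fibration over $\Sigma$ with fibre $BG^{\rm sc}$. By obstruction theory, $\Phi$ is simply connected and
$$\pi_2(\Phi)=H^2(\Sigma,\pi_4(BG))=\pi_4(BG).$$
An element $u$ of this group corresponds to the map $S^2\times\Sigma\to BG$ obtained by modifying a constant family by $u$ on the top cell. Consequently the class $p_!(q_i)\in H^2(\mathcal M_G,{\bf Q})$ takes the value $q_i(u)$ on it.

The Serre spectral sequence gives $H^1(\mathcal M_G)=H^1(\mathcal S(K))$ and an exact sequence
$$0\to H^2(\mathcal S(K))\to H^2(\mathcal M_G)\xrightarrow{\ \rho\ }\pi_2(\Phi)^\vee=({\bf Q}/{\bf Z})^m .$$
For $t_i\in{\bf Q}$, the reduction of $p_!(\sum t_iq_i)$ has image $(t_i)$ under $\rho$, and it restricts to $\kappa(\sum t_iq_i)$ on $\mathcal M_T$. Every class of $H^2(\mathcal M_G)$ can thus be written
$$a=a'+p_!\Big(\sum t_iq_i\Big),\qquad a'\in H^2(\mathcal S(K)).$$
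By lemma 4.2, the image of the restriction to $\mathcal M_T$ is as stated.

Suppose that $a$ restricts to zero. Then $f+\sum t_iq_i=0$ in ${\rm Quad}(\Lambda)$, for some $f\in{\rm Quad}(\pi)$. Evaluating on short coroots shows that the $t_i$ are integers. Hence $\rho(a)=0$, and $a$ lies in $H^2(\mathcal S(K))$. It is zero by lemma 4.2. ∎

## 5. Application to the Brauer groups of the universal moduli

**Theorem 5.1.—** *Let $G$ be a connected complex reductive group. For all $g\ge2$, $n\ge0$ and $\delta\in\pi_1(G)$, one has*
$${\rm Br}(\mathcal M_G)\simeq{\rm Br}(\mathcal M_{g,n})\oplus Q(G)\oplus(\tau^\vee)^n .$$

The first summand vanishes for $g\ge4$ (see [F-P]).

*Proof*: put $A=F(G)\oplus(\pi^\vee)^n$, so that $H^2(\mathcal M_G)=H^2(\mathcal M)\oplus A$. By lemma 2.5,
$$A/A_{\rm div}=Q(G)\oplus(\tau^\vee)^n.$$
In view of (1.1.1), it remains to find the image of ${\rm Pic}(\mathcal M_G)\otimes{\bf Q}/{\bf Z}$.

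Let $V\subset H^2(\mathcal M_G,{\bf Q})$ be spanned by the classes
$$p_!(q_i),\qquad p_!\big(c_1(L_\chi)c_1(L_{\chi'})\big),\qquad p_!\big(c_1(L_\chi)\,\omega\big),\qquad s_j^*c_1(L_\chi),$$
where $\chi$ and $\chi'$ are characters of $G$. All of them come from ${\rm Pic}(\mathcal M_G)\otimes{\bf Q}$. For $p_!(q_i)$, apply Riemann–Roch to the determinant of cohomology of the bundle associated with $\mathfrak g_i$. The next two are the classes of Deligne pairings.

By lemma 2.5, the reduction of $V$ modulo $\bf Z$ is $A_{\rm div}$. The reduction of $H^2(\mathcal M,{\bf Q})+V$ therefore has finite index in $H^2(\mathcal M_G)$, which forces
$$H^2(\mathcal M_G,{\bf Q})=H^2(\mathcal M,{\bf Q})+V.\tag{5.1.1}$$

Suppose now that $\beta\in H^2(\mathcal M,{\bf Q})$ becomes the class of some $\mathcal L\in{\rm Pic}(\mathcal M_G)\otimes{\bf Q}$. The universal curve over $\mathcal M$ maps to $\mathcal M_G$, by sending a point $y$ to the bundle induced from $\mathcal O(y)$ by the cocharacter $d$. Pull $\mathcal L$ back by this map and take its Deligne pairing with the canonical bundle. The result has class $(2g-2)\beta$, so $\beta$ comes from ${\rm Pic}(\mathcal M)\otimes{\bf Q}$.

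The image of ${\rm Pic}(\mathcal M_G)\otimes{\bf Q}/{\bf Z}$ is thus the sum of $A_{\rm div}$ and of the image of ${\rm Pic}(\mathcal M)\otimes{\bf Q}/{\bf Z}$. ∎

**5.2.** If the derived group of $G$ is simply connected, then $\tau=0$ and ${\rm Br}(\mathcal M_G)={\rm Br}(\mathcal M_{g,n})$. Let us compute $Q(G)$ for the other almost simple groups.

The group ${\rm Quad}({\bf Z}/s)$ has order $s^2$.

- If $s$ is odd, it is $({\bf Z}/s)^2$, with basis $x^2/s$ and $x/s$.
- If $s$ is even, it is ${\bf Z}/2s\oplus{\bf Z}/(s/2)$, with basis $x^2/2s$ and $(x^2+x)/s$.

The group ${\rm Quad}(({\bf Z}/2)^2)$ is $({\bf Z}/4)^2\oplus{\bf Z}/2$, with basis $x^2/4$, $y^2/4$ and $xy/2$. Evaluating $q$ on minuscule coweights gives the following table, in which $t=r/s$.

| $G$ | $\pi$ | $\bar q$ | $Q(G)$ |
|---|---|---|---|
| ${\bf SL}_r/\mu_s$, $s$ odd | ${\bf Z}/s$ | $t(s-1)x^2/2s$ | ${\bf Z}/\gcd(s,t)\oplus{\bf Z}/s$ |
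| ${\bf SL}_r/\mu_s$, $s$ even | ${\bf Z}/s$ | $t(s-1)x^2/2s$ | ${\bf Z}/\gcd(2s,t)\oplus{\bf Z}/(s/2)$ |
| ${\bf SO}_k$, $k\ge5$ | ${\bf Z}/2$ | $x^2/2$ | ${\bf Z}/2$ |
| ${\bf PSp}_{2k}$ | ${\bf Z}/2$ | $kx^2/4$ | ${\bf Z}/\gcd(k,4)$ |
| ${\bf HSpin}_{4k}$, $k\ge2$ | ${\bf Z}/2$ | $kx^2/4$ | ${\bf Z}/\gcd(k,4)$ |
| ${\bf PSO}_{4k+2}$, $k\ge1$ | ${\bf Z}/4$ | $(2k+1)x^2/8$ | ${\bf Z}/2$ |
| ${\bf PSO}_{4k}$, $k\ge3$ odd | $({\bf Z}/2)^2$ | $k(x^2+y^2)/4$ | ${\bf Z}/4\oplus{\bf Z}/2$ |
| ${\bf PSO}_{4k}$, $k\ge2$ even | $({\bf Z}/2)^2$ | $k(x^2+y^2)/4+xy/2$ | $({\bf Z}/4)^2$ |
| adjoint $E_6$ | ${\bf Z}/3$ | $2x^2/3$ | ${\bf Z}/3$ |
| adjoint $E_7$ | ${\bf Z}/2$ | $3x^2/4$ | $0$ |

We turn to the rigidification $\mathcal N_G$ of $\mathcal M_G$ along $Z$; the morphism $\mathcal M_G\to\mathcal N_G$ is a gerbe banded by $Z$. With $w_{f,\chi}$ as in (3.2.2), put
$$A^d=\big\{(f,\chi,\psi)\in F(G)\oplus(\pi^\vee)^n\oplus\Lambda_{\rm ad}^\vee\ :\ \psi|_\Lambda=w_{f,\chi}\big\},$$
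where $\psi|_\Lambda$ is the pull-back of $\psi$ by $\Lambda\to\Lambda_{\rm ad}$.

**Theorem 5.3.—** *For $g\ge3$, one has*
$${\rm Br}(\mathcal N_G)\simeq{\rm Br}(\mathcal M_{g,n})\oplus A^d/A^d_{\rm div}.$$
*The pull-back ${\rm Br}(\mathcal N_G)\to{\rm Br}(\mathcal M_G)$ is obtained by forgetting $\psi$, and it is onto.*

*Proof*: the torus $T$ acts by automorphisms on the $G$-bundle induced from the bundle $L$ of 3.2. This gives a morphism of $Z$-gerbes
$$\begin{matrix}BT&\longrightarrow&\mathcal M_G\\ \downarrow&&\downarrow\\ B(T/Z)&\longrightarrow&\mathcal N_G .\end{matrix}$$
By theorem 4.1 and 1.3 (b), we have $H_1(\mathcal M_G)=0$. The fibre $BZ$ is connected, so $H_1$ vanishes for all four stacks. The two Serre spectral sequences have constant coefficients, and they give a commutative diagram with exact rows
$$\begin{matrix}0\to&H^1(BZ)&\to&H^2(\mathcal N_G)&\to&H^2(\mathcal M_G)&\to&H^2(BZ)\\ &\|&&\downarrow&&\downarrow&&\|\\ 0\to&H^1(BZ)&\to&\Lambda_{\rm ad}^\vee&\to&\Lambda^\vee&\to&H^2(BZ).\end{matrix}$$
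The middle square is therefore cartesian. By 3.2, its right arrow is $(\beta,f,\chi)\mapsto w_{f,\chi}$. Hence
$$H^2(\mathcal N_G)=H^2(\mathcal M)\oplus A^d .$$

With rational coefficients, $H^2(\mathcal N_G,{\bf Q})$ is the space of classes on $\mathcal M_G$ which vanish on $BZ$. By (5.1.1) it is $H^2(\mathcal M,{\bf Q})+V_0$, where $V_0\subset V$ consists of the classes which vanish on $BZ$. The reduction of $V_0$ lies in $A^d$, so it equals $A^d_{\rm div}$ by 1.1.

If a line bundle on $\mathcal M_G$ has its class in $V_0$, then $Z$ acts on it by a character of finite order, and some power of it descends to $\mathcal N_G$. Thus $V_0$ comes from ${\rm Pic}(\mathcal N_G)\otimes{\bf Q}$. By the proof of theorem 5.1, a class of $H^2(\mathcal M,{\bf Q})$ comes from ${\rm Pic}(\mathcal N_G)\otimes{\bf Q}$ only if it comes from ${\rm Pic}(\mathcal M)\otimes{\bf Q}$. The formula now follows from (1.1.1).

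Finally, let $(f,\chi)\in A$, and let $\Lambda_0$ be the kernel of $\Lambda\to\Lambda_{\rm ad}$. Adding to $f$ a rational linear form $\ell$ on $\pi$ does not change the Brauer class, and it adds $(2-2g)\ell$ to $w_{f,\chi}$. Since $\Lambda_0\otimes{\bf Q}=\pi\otimes{\bf Q}$, we can arrange that $w_{f,\chi}$ vanishes on $\Lambda_0$. It then extends to some $\psi\in\Lambda_{\rm ad}^\vee$, because ${\bf Q}/{\bf Z}$ is injective. ∎

**Corollary 5.4.—** *Let $g\ge4$, and let $M_G$ be the moduli space of semistable $G$-bundles of type $\delta$ on $n$-pointed curves of genus $g$. The Brauer group of the smooth locus of $M_G$ is $A^d/A^d_{\rm div}$.*

*Proof*: consider the open locus $U$ where the curve has no automorphism and the bundle is stable with automorphism group $Z$. It is open both in $\mathcal N_G$ and in the smooth locus of $M_G$ (for the space $M_G$, see [F-V2]).

The complement of $U$ in $\mathcal N_G$ has codimension at least $2$. Indeed, the curves with automorphisms have codimension $g-2$, and on each curve the bundles which fail the second condition have codimension at least $2$ [Fa], [B-Hf].

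The same holds in the smooth locus of $M_G$. A divisor of that locus which missed $U$ would be Cartier, and its inverse image would be a divisor in the semistable part of $\mathcal N_G$ missing $U$.

Removing a closed substack of codimension at least $2$ from a smooth stack does not change its Brauer group [F-P]. We conclude by theorem 5.3 and the vanishing of ${\rm Br}(\mathcal M_{g,n})$. ∎

**Example 5.5.—** Let $G$ be semisimple, and put $\pi_{\rm ad}=\pi_1(G/Z)$. The subgroup $A^d_{\rm div}$ consists of the reductions of the triples $(q,0,b_q(d,\cdot))$, for $q\in\sum{\bf Q}q_i$. So theorem 5.3 takes the finite form
$$A^d/A^d_{\rm div}=\frac{\{(f,\chi,\psi)\in{\rm Quad}(\pi)\oplus(\pi^\vee)^n\oplus\pi_{\rm ad}^\vee\ :\ \psi|_\pi=w_{f,\chi}\}}{\sum_i{\bf Z}\,\big(\bar q_i,\,0,\,b_{q_i}(\delta,\cdot)\big)} .$$
For instance, take $G={\bf SL}_9/\mu_3$, $\delta=0$ and $n=0$. We find $({\bf Z}/3)^3$ if $g\equiv1\pmod 3$, and ${\bf Z}/3\oplus{\bf Z}/9$ otherwise. In the second case, the surjection of theorem 5.3 does not split.

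**Example 5.6.—** Let $G={\bf GL}_r$ and $n=0$, and write $|x|=\sum x_i$ for $x\in\Lambda={\bf Z}^r$. Then $F(G)\simeq({\bf Q}/{\bf Z})^3$, through the three integer-valued polynomials
$$\sum_i\binom{x_i+1}2,\qquad\binom{|x|+1}2,\qquad|x| .$$
The group $A^d$ is the kernel of $f\mapsto w_f(1,\dots,1)$. Hence $A^d/A^d_{\rm div}$ is cyclic of order
$$\gcd\big(\delta+r(1-g),\ r(\delta+1-g),\ r(2g-2)\big).$$
For $g\ge4$, this agrees with the result of [F-P].

**Remark 5.7.—** The kernel of ${\rm Br}(\mathcal N_G)\to{\rm Br}(\mathcal M_G)$ consists of the images of the class of the gerbe under the characters of $Z$; it was determined in [F-V2]. For $g\ge4$, theorems 5.1 and 5.3 show that these classes generate ${\rm Br}(\mathcal N_G)$ if and only if $Q(G)\oplus(\tau^\vee)^n=0$. For $g=3$ and $n=0$ they never do, since ${\rm Br}(\mathcal M_3)={\bf Z}/2$ [D-P].

## References

[A-B] M. Atiyah, R. Bott, *The Yang–Mills equations over Riemann surfaces*, Phil. Trans. Roy. Soc. London A **308** (1983), 523–615.

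[B-B-G-N] V. Balaji, I. Biswas, O. Gabber, D. S. Nagaraj, *Brauer obstruction for a universal vector bundle*, C. R. Math. Acad. Sci. Paris **345** (2007), 265–268.

[B-L-S] A. Beauville, Y. Laszlo, C. Sorger, *The Picard group of the moduli of $G$-bundles on a curve*, Compositio Math. **112** (1998), 183–216.

[B-Hf] I. Biswas, N. Hoffmann, *Poincaré families of $G$-bundles on a curve*, Math. Ann. **352** (2012), 133–154.

[B-Hl] I. Biswas, Y. Holla, *Brauer group of moduli of principal bundles over a curve*, arXiv:1012.4550.

[D-P] A. Di Lorenzo, R. Pirisi, *The Brauer groups of moduli of genus three curves, abelian threefolds and plane curves*, preprint (2024).

[E-R] J. Ebert, O. Randal-Williams, *Stable cohomology of the universal Picard varieties and the extended mapping class group*, arXiv:1012.0901.

[Fa] G. Faltings, *Stable $G$-bundles and projective connections*, J. Algebraic Geom. **2** (1993), 507–568.

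[F-M] B. Farb, D. Margalit, *A primer on mapping class groups*, Princeton University Press (2012).

[F-P] R. Fringuelli, R. Pirisi, *The Brauer group of the universal moduli space of vector bundles over smooth curves*, arXiv:1805.05369.

[F-V1] R. Fringuelli, F. Viviani, *The Picard group of the universal moduli stack of principal bundles on pointed smooth curves*, arXiv:2002.07494.

[F-V2] R. Fringuelli, F. Viviani, *The Picard group of the universal moduli stack of principal bundles on pointed smooth curves II*, arXiv:2009.06274.

[G-L] D. Gaitsgory, S. Lysenko, *Parameters and duality for the metaplectic geometric Langlands theory*, Selecta Math. **24** (2018), 227–301.

[Jo] D. Johnson, *Spin structures and quadratic forms on surfaces*, J. London Math. Soc. **22** (1980), 365–373.

[La] Y. Laszlo, *Linearization of group stack actions and the Picard group of the moduli of ${\bf SL}_r/\mu_s$-bundles on a curve*, Bull. Soc. Math. France **125** (1997), 529–545.

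[Mo] S. Morita, *Families of Jacobian manifolds and characteristic classes of surface bundles I*, Ann. Inst. Fourier **39** (1989), 777–810.

[No] B. Noohi, *Homotopy types of topological stacks*, Adv. Math. **230** (2012), 2014–2047.
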